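# Topological rigidity of adic analytifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the adic analytification of a normal variety of dimension at least two, over a spherically complete algebraically closed field of characteristic zero, is determined by its underlying topological space. Every homeomorphism comes from an isomorphism of ground fields and an analytic isomorphism. The residue characteristic is arbitrary. In particular, a normal projective variety of dimension at least two over such a $p$-adic field can be recovered from the inverse limit of the Zariski topological spaces of the special fibers of its Gubler models. The key step identifies the automorphism group of the ground field over a subfield with a group of homeomorphisms.

## 1. Introduction

Let $X$ be a variety over a *ground field* $K$, meaning an algebraically closed field that is complete for a nontrivial nonarchimedean absolute value. The limit theorems of [Pay09, FGP14] describe the topological space of the Berkovich analytification $X^{\mathrm{an}}$ in tropical terms. Foster and Payne [FP23] went on to recover structure sheaves. When $X$ embeds in a toric variety, they showed that Huber's adic space $X^{\mathrm{ad}}$ is the limit of the adic tropicalizations of $X$, as a ringed space. In their description the topological space $|X^{\mathrm{ad}}|$ comes entirely from special fibers, which are schemes over the residue field. The field $K$ enters through the sheaves.

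We show that the sheaves are redundant in dimension at least two, over spherically complete fields of characteristic zero. Call an isomorphism of adic spaces *semilinear* if it lies over an isomorphism between their ground fields, as topological fields.

**Theorem 1.1.** *Let $K$ and $L$ be spherically complete ground fields, at least one of which has characteristic zero. Let $X$ and $Y$ be normal varieties over $K$ and $L$, with $\dim X\ge 2$. Then every homeomorphism*
$$h\colon |X^{\mathrm{ad}}|\longrightarrow |Y^{\mathrm{ad}}|$$
*is induced by a unique semilinear isomorphism of adic spaces. If $X$ is proper, then $h$ is induced by an isomorphism of schemes.*

The main case is mixed characteristic. There the special fibers have characteristic $p$, and their topological spaces are unchanged by purely inseparable maps. The Zariski topology of the projective plane over $\overline{\mathbb F}_p$ does not even determine $p$ [WK81]. Nevertheless, the limit of these spaces determines both $K$ and $X^{\mathrm{ad}}$.

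For example, let $K$ be a spherically complete $p$-adic ground field and $n\ge2$. The homeomorphism group of $|\mathbb P^{n,\mathrm{ad}}_K|$ is $\mathrm{PGL}_{n+1}(K)\rtimes \mathrm{Aut}_{\mathrm{cts}}(K)$. This space is not homeomorphic to the projective space over the tilt $K^\flat$, although the latter is an inverse limit of copies of the former [Sch12, §8].

**Corollary 1.2.** *Let $K,L,X,Y$ be as in Theorem 1.1.*

1. *Let $\mathcal S$ be an inverse system of toric embeddings of $X$ satisfying condition $(\dagger)$ of* [FP23]. *Then the topological space $\varprojlim_{\iota\in\mathcal S}|\mathfrak{Trop}(X,\iota)|$ determines $K$ and $X^{\mathrm{ad}}$. It determines the scheme $X$ if $X$ is proper.*
2. *Every bijection $X(K)\to Y(L)$ under which finite unions of affinoid domains correspond is induced by a semilinear isomorphism.*
3. *Suppose that $K=L\supset\mathbb C_p$, and that $X$ and $Y$ are base changes of proper varieties $X_0$ and $Y_0$ over $\mathbb C_p$. Then $|X^{\mathrm{ad}}|\cong|Y^{\mathrm{ad}}|$ if and only if $Y_0$ is isomorphic to a $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$-conjugate of $X_0$.*

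The proof first recovers the automorphisms of the ground field, and then recovers functions by descent. Write $\mathrm{Aut}(K/K_0)$ for the group of isometric automorphisms of $K$ that fix a subfield $K_0$. The first step works in every characteristic.

**Theorem 1.3.** *Let $K_0\subset K$ be ground fields, with $K$ spherically complete. Let $X_0$ be a variety of dimension at least two over $K_0$, with base change $X$. Then every homeomorphism of $|X^{\mathrm{ad}}|$ that commutes with the projection to $|X_0^{\mathrm{ad}}|$ is induced by an element of $\mathrm{Aut}(K/K_0)$.*

The second step is local. A *wide open space* is a nonempty open subset of the adic analytification of a variety that is stable under specialization.

**Theorem 1.4.** *Let $L_0\subsetneq L$ be ground fields of characteristic zero, with $L$ spherically complete. Let $O_0$ and $O_0'$ be normal wide open spaces of dimension at least two over $L_0$, with base changes $O$ and $O'$. Let $g\colon|O|\to|O'|$ be a homeomorphism that lies over a homeomorphism $|O_0|\to|O_0'|$ and commutes with $\mathrm{Aut}(L/L_0)$. Then $g$ is induced by an isomorphism of adic spaces over $L$.*

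**Remark 1.5.** The hypotheses on dimension, normality and characteristic in Theorem 1.1 cannot be dropped. Fix $\varpi$ with $0<|\varpi|<1$.

- Translating one residue disc of $\mathbb P^1$ by $\varpi$, and fixing the rest, gives a nonanalytic homeomorphism.
- The normalization of the product of a cuspidal curve and a line is a homeomorphism.
- In characteristic $p$, the map $(x,y)\mapsto(x,\,y+\sum_{m}\varpi^m x^{1/p^m})$ is an automorphism of the completed perfection of the plane. It therefore gives a homeomorphism of $|\mathbb A^{2,\mathrm{ad}}|$.

We do not know whether spherical completeness is necessary. In particular, we do not settle the case $K=L=\mathbb C_p$.

**Remark 1.6.** The closest earlier results concern the Zariski topology. Kollár, Lieblich, Olsson and Sawin [KLOS20] proved that it determines a normal proper variety of dimension at least two over an uncountable algebraically closed field of characteristic zero. Castle and O'Gorman [CO26] treat quasi-projective varieties and positive characteristic. These results do not apply directly here, because a homeomorphism of adic spaces has no evident reason to preserve subvarieties. The last example in Remark 1.5 does not preserve them. Earlier work on homeomorphism types of valuation spaces found them to be weak invariants: see [HLP14] for Berkovich curves and [dF17] for valuations centered at a regular point.

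## 2. Preliminaries

Varieties are integral and separated. Rigid spaces are viewed as adic spaces locally of finite type over a ground field. A ground field is spherically complete if and only if it has no proper immediate extension [Kap42].

A ground field is *small* if it has a countable dense subset. A spherically complete ground field is never small, since one can choose nested discs whose radii have a positive limit and which successively avoid any given countable set.

We now collect the standard facts that we need, mostly from [BGR84, Ber90, Hub96].

### 2.1. Points and topologies

Let $O$ be a wide open space over $K$. Its dimension is the Krull dimension of $|O|$. The Berkovich space $O^{\mathrm{an}}$ consists of the rank one points, which are the points with no proper generization. It has the quotient topology for the map sending each point of $O$ to its rank one generization. Thus a homeomorphism of wide open spaces preserves dimension and induces a homeomorphism of Berkovich spaces.

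The classical points $O(K)$ are closed, and they inherit their usual topology from $|O|$. Every nonempty constructible subset of an affinoid contains a classical point [Hub93, §4], and hence all sufficiently close classical points.

**Lemma 2.1.1.** *Two spectral maps between the topological spaces of quasi-compact separated rigid spaces are equal if they agree on a set that is dense among the classical points.*

*Proof.* The symmetric difference of the two preimages of a quasi-compact open set is constructible. It misses a dense set of classical points, so it is empty. Quasi-compact open sets distinguish points. ∎

We apply this lemma locally, to compare homeomorphisms with morphisms.

### 2.2. Reductions and Shilov boundaries

Let $k$ be the residue field of $K$. For an extension $F/k$, let $\mathcal R_F$ be the Riemann–Zariski space of valuation rings of $F$ containing $k$. For a finitely generated subalgebra $\Lambda\subset F$, let $\mathcal R_F(\Lambda)$ be the open set of valuation rings containing $\Lambda$.

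Let $O$ be wide open of dimension $n$, let $z\in O^{\mathrm{an}}$, and let $F=\widetilde{\mathcal H}(z)$. The closure of $z$ in $O$ is $\mathcal R_F$. An affinoid open $U=\mathrm{Spa}(A,A^\circ)$ containing $z$ meets this closure in $\mathcal R_F(\Lambda)$, where $\Lambda$ is the image of the reduction $\widetilde A$. The point $z$ has a basis of affinoid neighborhoods in $O^{\mathrm{an}}$, and it reduces to a closed point in each of them. See [Ber90, §2.5] and [Tem00, §2].

The transcendence degree of $F/k$ is at most $n$. If it equals $n$, we call $z$ *divisorial*. In that case $F/k$ is finitely generated and $|\mathcal H(z)|=|K|$. The transcendence degree is the Krull dimension of $\mathcal R_F$, so homeomorphisms preserve divisorial points.

The Shilov boundary $\mathrm{Sh}(U)$ is the finite set of rank one points that reduce to generic points of $\operatorname{Spec}\widetilde A$ [Ber90, Proposition 2.4.4]. Its points are divisorial. Under a finite morphism between affinoids of pure dimension $n$, the Shilov boundary of the source is the preimage of that of the target.

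### 2.3. Extension of scalars

Let $E$ be a ground field, $E'/E$ a complete extension, and $\mathcal A$ a Banach $E$-algebra. For $z\in\mathcal M(\mathcal A)$, the tensor norm on $\mathcal H(z)\widehat\otimes_EE'$ is multiplicative. It therefore defines a point $z_{E'}\in\mathcal M(\mathcal A\widehat\otimes_EE')$, the largest seminorm over $z$. The *canonical section* $z\mapsto z_{E'}$ is continuous and is compatible with towers of ground fields [Poi13, §3, especially Corollaries 3.7 and 3.14].

**Lemma 2.3.1.** *Let $E\subset L$ be ground fields, with $L$ spherically complete, and let $j\colon E\to L$ be an isometric embedding. Suppose the residue field of $L$ has the same transcendence degree over the residue fields of $E$ and $j(E)$. Then $j$ extends to an isometric automorphism of $L$.*

*Proof.* Choose elements of $L$ whose absolute values form a $\mathbb Q$-basis of $|L^\times|/|E^\times|$. Also lift transcendence bases of the two residue extensions. Extend $j$ by fixing the first family and matching the two lifted bases. This extension is isometric, and it extends isometrically to algebraic closures. The field $L$ is a maximal immediate extension of both algebraic closures. Such extensions of an algebraically closed valued field are unique up to isomorphism [Kap42, Theorem 5]. ∎

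In particular, Galois automorphisms over any complete subfield of $L$ extend to $L$.

For $e\in L\setminus E$, write $E[\![e]\!]^{a}$ for the smallest ground subfield of $L$ containing $E$ and $e$. Its residue field has transcendence degree at most one over that of $E$. So every isometric $E$-embedding $E[\![e]\!]^a\to L$ extends to an automorphism of $L$. Polynomials over $E$ split into linear factors, and hence

$$|e'-e|<\operatorname{dist}(e,E)\quad\Longrightarrow\quad e'=\sigma(e)\ \text{ for some }\sigma\in\mathrm{Aut}(L/E).\tag{1}$$

### 2.4. Analytic functions

We use the following three theorems.

* **Ax–Sen–Tate** [Ax70]. A complete nonarchimedean field of characteristic zero is the fixed field of its Galois group acting on its completed algebraic closure.
* **Riemann extension** [Bar76]. On a normal rigid space, a bounded analytic function defined outside a nowhere dense closed analytic subset extends uniquely.
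* **Bartenwerfer's theorem** [Bar78], [KST16, Theorem 17]. If $T$ is a smooth affinoid, then $H^1(T,\mathcal O^\circ)$ is killed by a nonzero constant.

**Lemma 2.4.1.** *Over a ground field of characteristic zero, a morphism between normal separated rigid spaces of pure dimension $n$ that is a homeomorphism is an isomorphism.*

*Proof.* Near any classical point, the morphism restricts to a finite surjection between connected affinoids. This surjection is injective and generically étale, so it has degree one. By normality it is an isomorphism. Thus the morphism is injective and induces isomorphisms of local rings at classical points. It is an open immersion by the Gerritzen–Grauert theorem [BGR84, §7.3.5 and §8.2.1], and it is surjective. ∎

## 3. Homeomorphisms and the maximum principle

We show that analytic functions still obey the maximum principle after composition with a homeomorphism. The reason is that a Shilov point can be recognized from the way an open set meets its closure.

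### 3.1. Open subsets of Riemann–Zariski spaces

Let $F$ be a finitely generated extension of an algebraically closed field $k$.

**Definition 3.1.1.** An open subset $\Omega\subset\mathcal R_F$ is *of affine type* if, for every nonempty open $\Omega'\subset\mathcal R_F$, there is a nonempty open $\Omega''\subset\mathcal R_F$ with the following property. Every connected closed subset of $\mathcal R_F$ that lies in $\Omega$ and meets $\Omega''$ lies in $\Omega'$.

This condition depends only on the pair of topological spaces $(\mathcal R_F,\Omega)$.

**Lemma 3.1.2.** *Let $\Lambda\subset F$ be a finitely generated $k$-algebra.*

1. *If $\operatorname{Frac}\Lambda=F$, then every open subset of $\mathcal R_F(\Lambda)$ is of affine type.*
2. *If $F$ is transcendental over $\operatorname{Frac}\Lambda$, then $\mathcal R_F(\Lambda)$ is not of affine type.*

*Proof.* Let $P$ be a projective closure of $\operatorname{Spec}\Lambda$. The map $\mathcal R_F\to P$ sending a valuation to its center is continuous and closed.

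(1) Let $Z\subset\mathcal R_F(\Lambda)$ be nonempty, connected and closed in $\mathcal R_F$. Its image is a connected complete subvariety of $\operatorname{Spec}\Lambda$, hence a single closed point. Every nonempty open $\Omega'$ contains $\Omega''=\mathcal R_F(\Lambda[1/d])$ for some nonzero $d\in\Lambda$. If $Z$ meets $\Omega''$, then $Z\subset\Omega''\subset\Omega'$.

(2) Choose a normal projective model $S$ of $F$ with a morphism to $P$. Every closed point of $S$ over $\operatorname{Spec}\Lambda$ lies on a complete irreducible curve in its fiber. Let $\Omega'$ be the preimage of a nonempty affine open subset of $S$.

Any nonempty open $\Omega''$ contains the preimage of a dense open subset of $S$. It therefore meets the preimage $Z$ of one of these curves. The set $Z$ is closed, lies in $\mathcal R_F(\Lambda)$, and does not lie in $\Omega'$. It is the inverse limit of the preimages of the curve in the projective models over $S$. These preimages are connected by Zariski's main theorem, so $Z$ is connected. ∎

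### 3.2. Shilov boundaries

**Proposition 3.2.1.** *Let $h\colon|O|\to|O'|$ be a homeomorphism of wide open spaces over any two ground fields. Let $U\subset O$ be an affinoid open such that $T=h(U)$ lies in an affinoid open $W\subset O'$. Then, for every $f\in\mathcal O(T)$, the function $|f|\circ h$ attains its maximum over $U^{\mathrm{an}}$ on $\mathrm{Sh}(U)$.*

*Proof.* Since $T$ is a finite union of affinoids, there is a finite set $\Sigma\subset T$ of divisorial points on which every $f\in\mathcal O(T)$ attains its maximum modulus. Choose $\Sigma$ minimal, and let $\eta\in\Sigma$. We show that $\xi=h^{-1}(\eta)$ lies in $\mathrm{Sh}(U)$.

By minimality, there is $e\in\mathcal O(T)$ with $|e(\eta)|=1$ and $|e|<1$ on $\Sigma\setminus\{\eta\}$. The field $\widetilde{\mathcal H}(\eta)$ is generated by the reductions of finitely many $w_i\in\mathcal O(W)$ with $|w_i(\eta)|=1$. For large $m$, the functions $e$ and $e^mw_i$ are bounded by one on $\Sigma$, and hence on $T$. Their reductions still generate $\widetilde{\mathcal H}(\eta)$. By Lemma 3.1.2(1), $T\cap\overline{\{\eta\}}$ is of affine type in $\overline{\{\eta\}}$.

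It follows that $U\cap\overline{\{\xi\}}$ is of affine type in $\overline{\{\xi\}}$. By Lemma 3.1.2(2), the image of the reduction of $\mathcal O(U)$ in $\widetilde{\mathcal H}(\xi)$ has transcendence degree $\dim U$. So $\xi$ reduces to a generic point. ∎

**Corollary 3.2.2.** *If the ground field $L$ of $O'$ is spherically complete, then $h$ sends smooth classical points to classical points.*

*Proof.* Let $a$ be a smooth classical point and let $z=h(a)$. Then $z$ is closed and of rank one, so $\mathcal H(z)$ has the same residue field as $L$.

Let $f$ be a function that is invertible near $z$. Choose a closed polydisc $U$ around $a$ such that $h(U)$ lies in an affinoid on which $f$ is invertible. The set $\mathrm{Sh}(U)$ is a single point. Proposition 3.2.1, applied to $f$ and $f^{-1}$, shows that $|f|$ is constant on $h(U)^{\mathrm{an}}$. This set contains a classical point, so $|f(z)|\in|L|$.

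Thus $\mathcal H(z)/L$ is immediate, and hence trivial. ∎

## 4. Field automorphisms as homeomorphisms

This section proves Theorem 1.3 and deduces that every homeomorphism is compatible with a large group of field automorphisms.

### 4.1. A Liouville theorem

Keep the notation of Theorem 1.3, with $K_0\ne K$ and $n=\dim X$. Let $\psi$ be a homeomorphism of $|X^{\mathrm{ad}}|$ over $|X_0^{\mathrm{ad}}|$. It preserves the base change of every open or closed subscheme of $X_0$. By Lemma 2.1.1 we may therefore assume that $X_0$ is smooth and affine.

By Corollary 3.2.2, $\psi$ restricts to a homeomorphism of $X(K)$. Moreover, on $X^{\mathrm{an}}$,
$$|f|\circ\psi=|f|\qquad\text{for all } f\in K_0[X_0].\tag{2}$$

**Lemma 4.1.1.** *Let $f\in K_0[X_0]$ be nonconstant and let $t\in K\setminus K_0$. If the hypersurface $H=\{f=t\}$ is connected, then $f\circ\psi$ is constant on $H(K)$.*

*Proof.* Noether normalization over $K_0(f)$ gives $q_1,\dots,q_{n-1}\in K_0[X_0]$ such that
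$$\nu=(f,q_1,\dots,q_{n-1})\colon X\to\mathbb A^n$$
is finite and surjective away from finitely many values of $f$, all in $K_0$. Let $a_1,\dots,a_m$ be the points of $\nu^{-1}(t,0,\dots,0)$, and put
$$P=\prod_i\bigl(f-f(\psi a_i)\bigr),\qquad u=|P|\circ\psi .$$
We claim that $u$ vanishes on $H^{\mathrm{an}}$. This suffices, because $f\circ\psi$ then takes finitely many values on the connected space $H^{\mathrm{an}}$.

For $r\in|K^\times|$, let $M(r)$ be the maximum of $u$ on the compact set $H^{\mathrm{an}}\cap\{\max_j|q_j|\le r\}$. By (2), $M(r)\le|t|^m$ for all $r$. Since $u$ is continuous and vanishes at each $a_i$, we have $M(r)\to0$ as $r\to0$.

For small $\varepsilon\in|K^\times|$, let $M_\varepsilon(r)$ be the maximum of $u$ on
$$\{|f-t|\le\varepsilon,\ \max\nolimits_j|q_j|\le r\}.$$
By Proposition 3.2.1, it is attained on the finite set $\Sigma_\varepsilon(r)$ of points over the Gauss point of the corresponding polydisc in $\mathbb A^n$. By compactness, $M_\varepsilon(r)\to M(r)$ as $\varepsilon\to0$.

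For $r_1<r<r_2$, consider the affinoid
$$U=\{|f-t|\le\varepsilon,\ \ r_1\le|q_1|\le r_2,\ \ |q_j|\le|q_1|\text{ for all }j\}.$$
It is finite over the product of an annulus and a polydisc. It contains $\Sigma_\varepsilon(r)$, and its Shilov boundary is $\Sigma_\varepsilon(r_1)\cup\Sigma_\varepsilon(r_2)$. By (2), $q_1$ is invertible on $\psi(U)$.

Apply Proposition 3.2.1 to the functions $P^iq_1^{-j}$ with $i,j>0$. Using (2) and letting $\varepsilon\to0$, we obtain
$$M(r)\,r^{-s}\le\max\{M(r_1)\,r_1^{-s},\ M(r_2)\,r_2^{-s}\}$$
for every rational $s>0$. Let $r_2\to\infty$ and then $s\to0$. Since $M$ is bounded, this gives $M(r)\le M(r_1)$. Letting $r_1\to0$ proves the claim. ∎

*Proof of Theorem 1.3.* Let $V\subset K_0[X_0]$ be a finite-dimensional subspace that contains $1$ and generates the algebra. Since $n\ge2$, Bertini's theorem [Jou83, Théorème 6.3] gives a dense Zariski open $V^\circ\subset V$ whose members have geometrically irreducible zero sets.

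Let $f\in V^\circ(K_0)$. Any $t\in K\setminus K_0$ is transcendental over $K_0$, so $f-t\in V^\circ(K)$. By Lemma 4.1.1, there is a unique map $\theta_f\colon K\to K$ that fixes $K_0$ and satisfies
$$f\circ\psi=\theta_f\circ f\quad\text{on }X(K).$$
This map is continuous outside $K_0$, because $f\colon X(K)\to K$ is open. It is continuous at each $c\in K_0$, because (2) gives $|\theta_f(t)-c|=|t-c|$.

We show that $\theta_f$ does not depend on $f$. For general $f'\in V^\circ(K_0)$, the hyperplane section $Z=\{f=f'\}$ meets the generic fiber of $f$, which has positive dimension. Hence $f$ takes every value in $K\setminus K_0$ on $Z(K)$. Since $\psi$ preserves $Z(K)$, we get $\theta_f=\theta_{f'}$. Any two members of $V^\circ(K_0)$ can be compared with the same general $f'$. So all the $\theta_f$ equal one map $\theta$.

By continuity, $f\circ\psi=\theta\circ f$ for every $f\in V$. Enlarging $V$ therefore does not change $\theta$, and the identity holds for every $f\in K_0[X_0]$.

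Choose a surjection $(f,f')\colon X_0\to\mathbb A^2$. Applying the identity to $f+f'$ and $ff'$ shows that $\theta$ is a ring homomorphism. It is isometric and fixes $K_0$, and the same construction for $\psi^{-1}$ gives its inverse. Thus $\theta\in\mathrm{Aut}(K/K_0)$. It agrees with $\psi$ on $X(K)$, and hence everywhere by Lemma 2.1.1. ∎

### 4.2. Descent to small subfields

The following closure argument is of the kind used in Ščepin's spectral theorem [Šč76]. Descent to small subfields is also central to [Poi13].

**Lemma 4.2.1.** *Let $h\colon|X^{\mathrm{ad}}|\to|Y^{\mathrm{ad}}|$ be a homeomorphism, where $X$ and $Y$ are varieties over ground fields $K$ and $L$. There are small ground subfields $K_0$ and $L_0$, and models $X_0$ and $Y_0$ over them, such that $h$ lies over a homeomorphism $|X_0^{\mathrm{ad}}|\to|Y_0^{\mathrm{ad}}|$. The subfields may be chosen to contain any given countable sets. If $K=L$, they may be chosen equal.*

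*Proof.* Fix models over small subfields containing the given sets. Their analytifications are countable unions of affinoids. A rational subset of an affinoid is unchanged by small perturbations of the functions defining it. Therefore each quasi-compact open subset of $X^{\mathrm{ad}}$ or $Y^{\mathrm{ad}}$ is defined over a small subfield, and only countably many are defined over any one small subfield.

We can thus construct increasing sequences of small ground subfields $K_i$ and $L_i$ with the following property. The map $h$ takes each quasi-compact open defined over $K_i$ to one defined over $L_{i+1}$, and symmetrically for $h^{-1}$. If $K=L$, we take $K_i=L_i$.

Let $K_0$ and $L_0$ be the closures of the unions. By perturbation, a quasi-compact open defined over one of these closures is defined at a finite stage. So $h$ matches the quasi-compact opens defined over $K_0$ with those defined over $L_0$. The projections to $|X_0^{\mathrm{ad}}|$ and $|Y_0^{\mathrm{ad}}|$ are surjective, and quasi-compact opens form bases that distinguish points. Hence $h$ descends. ∎

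**Corollary 4.2.2.** *In the setting of Lemma 4.2.1, suppose that $K$ is spherically complete and $\dim X\ge2$. For every $\sigma\in\mathrm{Aut}(L/L_0)$ there is $\theta\in\mathrm{Aut}(K/K_0)$ such that $\sigma\circ h=h\circ\theta$.*

*Proof.* Apply Theorem 1.3 to $h^{-1}\sigma h$. ∎

## 5. Equivariant homeomorphisms are analytic

We now prove Theorem 1.4. Throughout this section, $L$ is a spherically complete ground field of characteristic zero. All closed discs have radius in $|L^\times|$ unless stated otherwise.

### 5.1. Two descent lemmas

**Lemma 5.1.1.** *Let $E\subset L$ be a complete nontrivially valued subfield, and let $T$ be a quasi-compact separated rigid space over $E$. Every continuous $\mathrm{Aut}(L/E)$-invariant function $\phi\colon T_L^{\mathrm{an}}\to\mathbb R$ is the pullback of a continuous function on $T^{\mathrm{an}}$.*

*Proof.* By compactness, it suffices to show that $\phi$ is constant on fibers. We may assume that $T$ is affinoid. Galois automorphisms over $E$ extend to $L$, and they act transitively on the fibers of base change to the completed algebraic closure [Ber90, Corollary 1.3.6]. So we may also assume that $E$ is a ground field.

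For an intermediate ground field $E'$, let $r_{E'}\colon T_L^{\mathrm{an}}\to T_L^{\mathrm{an}}$ be projection to $T_{E'}^{\mathrm{an}}$ followed by the canonical section. We claim that
$$\phi\circ r_{E'}=\phi\circ r_E\qquad\text{when }E'=E[\![e]\!]^a .$$

Let $z'\in T_{E'}^{\mathrm{an}}$ have image $z\in T^{\mathrm{an}}$. The canonical section for the extension $\mathcal H(z')/E'$ gives a continuous map
$$\beta\colon\mathcal M(E'\widehat\otimes_EL)\longrightarrow\mathcal M(\mathcal H(z')\widehat\otimes_EL)\longrightarrow T_L^{\mathrm{an}}.$$
It sends the tensor norm $\zeta_0$ to $z_L$. Each isometric $E$-embedding $j\colon E'\to L$ defines another point $\zeta_j$ of the source. Since $j$ extends to an automorphism of $L$, the point $\beta(\zeta_j)$ lies in the orbit of $z'_L$. To prove the claim, it is enough to show that $\zeta_0$ lies in the closure of the points $\zeta_j$.

The element $e\otimes1$ maps $\mathcal M(E'\widehat\otimes_EL)$ onto the fiber of $\mathbb A_L^{1,\mathrm{an}}\to\mathbb A_E^{1,\mathrm{an}}$ that contains $e$. Put $\rho=\operatorname{dist}(e,E)$, which need not lie in $|L^\times|$. This fiber is closed. It contains the classical points of the open disc of radius $\rho$ about $e$, and it lies in the closed disc of that radius. Its largest point, the image of $\zeta_0$, is therefore the Gauss point of this disc.

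By (1), the images of the $\zeta_j$ accumulate at that Gauss point. Its preimage is one orbit of the Galois group of the completion of $E(e)$, and this group fixes $\zeta_0$. So the preimage is $\{\zeta_0\}$, and the claim follows by compactness.

By induction, $\phi\circ r_{E'}=\phi\circ r_E$ for every ground field $E'$ generated over $E$ by finitely many elements. As $E'$ increases, $r_{E'}(w)\to w$ for every point $w$, because each element of $\mathcal O(T)\otimes_EL$ is defined over some $E'$. Hence $\phi=\phi\circ r_E$. ∎

The next lemma is related to the fact that a normal $p$-adic rigid space is determined by its diamond over the base [SW20, Proposition 10.2.3]. We give a direct proof.

**Lemma 5.1.2.** *Let $T$ be a smooth rigid space over $L$, let $D'\subsetneq D$ be concentric closed discs, and let $F\colon T(L)\to D'(L)$ be a map. Suppose that $(b,t)\mapsto|F(b)-t|$ extends to a continuous function $\Delta$ on $(T\times D)^{\mathrm{an}}$. Then $F$ is analytic.*

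*Proof.* We may assume that $T$ is affinoid. By density of classical points, the inequalities
$$|t-t'|\le\max\{\Delta(b,t),\Delta(b,t')\},\qquad \Delta(b,t)\le\max\{\Delta(b,t'),|t-t'|\}\tag{3}$$
hold on $(T\times D\times D)^{\mathrm{an}}$. The zero set $\Gamma$ of $\Delta$ in $(T\times D')^{\mathrm{an}}$ is compact and contains the graph of $F$. So it surjects onto $T^{\mathrm{an}}$.

Fix $z\in T^{\mathrm{an}}$, and let $C$ be a completed algebraic closure of $\mathcal H(z)$. The geometric fiber $\Gamma_C\subset D_C^{\mathrm{an}}$ is nonempty and Galois stable. For $\zeta,\zeta'\in\Gamma_C$, the first inequality in (3) gives
$$t(\zeta)\otimes1=1\otimes t(\zeta')\quad\text{in }\mathcal H(\zeta)\widehat\otimes_C\mathcal H(\zeta').$$
Hence $\Gamma_C$ is a single point $\gamma\in C$. By Ax–Sen–Tate, $\gamma\in\mathcal H(z)$.

Let $\varepsilon>0$ be small. Choose a function $\varphi$, analytic on a Berkovich neighborhood of $z$, with $|\varphi(z)-\gamma|<\varepsilon$. It maps a neighborhood of $z$ into $D$. By (3), $\Delta(z,\varphi(z))<\varepsilon$. By continuity, $|F-\varphi|<\varepsilon$ at all classical points near $z$.

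Compactness now gives a finite affinoid cover of $T$, and functions $\varphi_i$ on its members, with $|F-\varphi_i|<\varepsilon$. Apply Bartenwerfer's theorem to the cocycle $\varphi_i-\varphi_j$. This produces $\varphi\in\mathcal O(T)$ with $|F-\varphi|\le c\varepsilon$, where $c$ depends only on $T$. Since $\mathcal O(T)$ is complete for the supremum norm, $F$ is analytic. ∎

### 5.2. Analyticity on slabs, and Hartogs extension

Keep the notation of Theorem 1.4, and let $n=\dim O$. Let $U_0\subset O_0$ be an affinoid open, with base change $U$, such that $g(U)$ lies in an affinoid open $W$. Choose a Noether normalization
$$\nu=(u_1,\dots,u_n)\colon U_0\to\mathbb B^n$$
onto the closed unit polydisc. A *slab* is a subset
$$S=\{|u_j-c|\le r\}\subset U,\qquad c\in L^\circ\setminus L_0,\quad r\in|L^\times|,\quad r<\operatorname{dist}(c,L_0).$$

**Lemma 5.2.1.** *For every slab $S$, the map $g\colon S\to g(S)$ is an analytic isomorphism.*

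*Proof.* Let $D'$ be the disc of radius $r$ about $c$. Let $D$ be a larger concentric disc, still of radius less than $\operatorname{dist}(c,L_0)$. Let $E$ be the completion of $L_0(c)$. The open set $T=g(U)$ is the base change of a quasi-compact open $T_0\subset O_0'$.

Suppose that $f\in\mathcal O(U_0)$ maps $S$ into $D'$. The continuous function $|f-c|\circ g^{-1}$ on $T^{\mathrm{an}}$ is invariant under $\mathrm{Aut}(L/E)$. By Lemma 5.1.1 it descends to $(T_0)_E^{\mathrm{an}}$.

Sending $c$ to the coordinate $t$ defines an isometric $L_0$-embedding $E\to\mathcal O(D)$. This gives a continuous map $(T\times D)^{\mathrm{an}}\to(T_0)_E^{\mathrm{an}}$. Let $\Delta$ be the pullback of the descended function.

Let $b\in T(L)$ be a smooth point, so that $g^{-1}b$ is classical by Corollary 3.2.2. Let $t\in D(L)$. By (1), $t=\sigma(c)$ for some $\sigma\in\mathrm{Aut}(L/L_0)$. The points $(b,t)$ and $\sigma^{-1}b$ have the same image in $(T_0)_E^{\mathrm{an}}$. Therefore
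$$\Delta(b,t)=|f(g^{-1}\sigma^{-1}b)-c|=|f(g^{-1}b)-t|.$$
By Lemma 5.1.2, $f\circ g^{-1}$ is analytic on the smooth locus of $g(S)$. It is bounded, so it extends to $g(S)$.

This applies to $f=u_j$. It also applies to $f=u_j+\lambda w$, for any $w\in\mathcal O(U_0)$ and small $\lambda\in L_0^\times$. We obtain a bounded homomorphism $\mathcal O(U_0)\to\mathcal O(g(S))$, and hence a morphism $g(S)\to U$ over $L$. By Lemma 2.1.1, its underlying map is $g^{-1}$. Lemma 2.4.1 finishes the proof. ∎

*Proof of Theorem 1.4.* We show that $g$ is analytic on the preimage $U'\subset U$ of the wide open unit polydisc. Such sets cover $O$. Indeed, each point of $O_0^{\mathrm{an}}$ reduces to a closed point in any small affinoid neighborhood $U_0$, and we may translate $\nu$.

Choose a nonzero $\delta\in\mathcal O(\mathbb B^n_L)$ such that $\mathcal O(U)[1/\delta]$ is étale and free over $\mathcal O(\mathbb B_L^n)[1/\delta]$, with a basis of elements $e_i\in\mathcal O(U)$. Let $e_i^*$ be the dual basis for the trace form.

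Fix $w\in\mathcal O(W)$. The function $F=w\circ g$ is defined and $L$-valued at the classical points where $\delta\ne0$, since these points are smooth. There we have
$$F=\sum_i(\Psi_i\circ\nu)\,e_i^*,\qquad \Psi_i(u)=\sum_{a\in\nu^{-1}(u)}e_i(a)F(a).\tag{4}$$
The functions $\Psi_i$ are bounded by a constant $M$. By Lemma 5.2.1 and Riemann extension, each $\Psi_i$ extends analytically to the image of every slab.

Choose $c\in L\setminus L_0$ with $|c|<1$. On the image of a slab $\{|u_n-c|\le r\}$, write
$$\Psi_i=\sum_{m\ge0}a_m(u_1,\dots,u_{n-1})(u_n-c)^m,\qquad a_m\in\mathcal O(\mathbb B_L^{n-1}).\tag{5}$$

Let $v\in\mathbb B^{n-1}(L)$ satisfy $v_1\notin L_0$ and $\delta(v,\cdot)\not\equiv0$. Here we use $n\ge2$. The whole disc $\{v\}\times\mathbb B^1$ lies in the image of a slab for $u_1$. So $\Psi_i(v,\cdot)$ extends to an analytic function on $\mathbb B^1$ bounded by $M$. Its Taylor coefficients at $c$ are the $a_m(v)$, and hence $|a_m(v)|\le M$.

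Such points $v$ are dense, so $\|a_m\|\le M$ for all $m$. Thus (5) converges for $|u_n|<1$. It equals $\Psi_i$ at all points of this region where $u_1\notin L_0$ and $\delta\neq0$.

Substituting these series in (4) gives an analytic function on $U'\setminus\{\delta=0\}$ that agrees with $F$ on a dense set of classical points. It is bounded by $\|w\|$, so it extends to $U'$. As $w$ varies, these extensions define a morphism $U'\to W$. By Lemma 2.1.1, its underlying map is $g$.

These morphisms glue because the spaces are reduced. The result is an isomorphism by Lemma 2.4.1. ∎

## 6. The rigidity theorem

Let $h$ be as in Theorem 1.1, and let $n=\dim X=\dim Y$. By symmetry, we may assume that $L$ has characteristic zero. We use Theorem 1.4 twice: first to compare the two ground fields, and then for $h$ itself.

### 6.1. Recovering the ground field

**Proposition 6.1.1.** *There are a smooth point $a\in X(K)$ with smooth classical image $b=h(a)$, analytic coordinates $x_i$ at $a$ and $y_i$ at $b$, and an isomorphism of topological fields $\alpha\colon K\to L$, such that*
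$$y_i\circ h=\alpha\circ x_i$$
*at all classical points near $a$.*

*Proof.* Choose a wide open unit polydisc $B\subset X^{\mathrm{ad}}$, with center $a$ and coordinates $x$, such that $h(B)$ is smooth. By Corollary 3.2.2, $h$ restricts to a homeomorphism $B(K)\to h(B)(L)$.

Let $A\in M_n(K^\circ)$ have nonzero determinant. It defines an isomorphism from $B$ onto a wide open subset $AB\subset B$. Put
$$g_A=hAh^{-1}\colon h(B)\to h(AB).$$
Apply Lemma 4.2.1, with $K_0$ large enough that $B$, $x$ and $A$ are defined over it. By Corollary 4.2.2, $g_A$ commutes with $\mathrm{Aut}(L/L_0)$. Since $L_0$ is small, $L_0\ne L$. So $g_A$ is an analytic isomorphism by Theorem 1.4.

The derivative of $g_A$ at $b$ is multiplicative in $A$. It therefore extends to a homomorphism
$$\rho\colon\mathrm{GL}_n(K)\to\mathrm{GL}_n(L).$$

*Scalars act by scalars.* Let $N$ be a prime different from $\operatorname{char}K$, and consider the group of monomial matrices $\mu_N^n\rtimes S_n$. It acts faithfully on the germ of $Y$ at $b$. In characteristic zero, a germ of finite order with identity derivative is the identity. So $\rho$ is faithful on this group.

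The characters of $\mu_N^n$ occurring in $L^n$ must then span the dual group $\mathbb F_N^n$. Hence they form a basis, and their eigenspaces are lines. The group $S_n$ permutes these $n$ characters faithfully, and so transitively. The representation is therefore irreducible. By Schur's lemma, $\rho(tI)=\alpha(t)I$ for a homomorphism $\alpha\colon K^\times\to L^\times$. Put $\alpha(0)=0$.

*Linearization.* Fix $\varpi\in K$ with $0<|\varpi|<1$. Let $g=g_{\varpi I}$ and $\lambda=\alpha(\varpi)$. The iterates of $g$ carry a fixed polydisc around $b$ into arbitrarily small ones. By Cauchy's estimate, $|\lambda|<1$.

We use Koenigs's classical argument. In coordinates $y'$ centered at $b$, on a sufficiently small polydisc, we have
$$\|y'\circ g-\lambda y'\|\le C\|y'\|^2,\qquad \|y'\circ g\|=|\lambda|\,\|y'\|.$$
So $y=\lim_m\lambda^{-m}\,y'\circ g^m$ converges uniformly. It is a coordinate system tangent to $y'$ in which $g$ is multiplication by $\lambda$.

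Each germ $g_A$ commutes with $g$. Comparing homogeneous terms shows that $g_A$ is linear in the coordinates $y$. Now define
$$\Phi\colon K^n\to L^n,\qquad\Phi(x)=\lambda^{-m}\,y\bigl(h(\varpi^mx)\bigr)\quad(m\gg0).$$
This is a homeomorphism that agrees with $y\circ h$ near the origin. It satisfies
$$\Phi(Ax)=\rho(A)\Phi(x)\qquad\text{for all }A\in\mathrm{GL}_n(K).\tag{6}$$

*Additivity.* Let $e_i$ be the standard basis of $K^n$, and let $e_i'=\Phi(e_i)\ne0$. The subgroup $G_i\subset\mu_N^n$ fixing $e_i$ also fixes $e_i'$. At most one of our $n$ independent characters is trivial on $G_i$, so $e_i'$ spans one of the eigenlines. These lines are distinct, because $G_i$ and $G_j$ generate $\mu_N^n$ for $i\neq j$. Thus the $e_i'$ form a basis of $L^n$.

By (6), $\Phi(te_i)=\alpha(t)e_i'$. So $\alpha$ is continuous, and $\rho(\operatorname{diag}(t_i))=\operatorname{diag}(\alpha(t_i))$ in this basis. Write $\Phi(1,\dots,1)=\sum c_ie_i'$. Then
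$$\Phi(t_1,\dots,t_n)=\sum_i c_i\,\alpha(t_i)\,e_i'$$
when all $t_i$ are nonzero, and hence always, by continuity. Evaluating at $e_i$ gives $c_i=1$. In particular, $\alpha$ is a homeomorphism.

Finally, apply (6) to the shear $x\mapsto(x_1+x_2,x_2,\dots,x_n)$. It shows that $\alpha(t_1+t_2)$ is a fixed linear combination of the $\alpha(t_i)$. Evaluating at the $e_i$ gives $\alpha(t_1+t_2)=\alpha(t_1)+\alpha(t_2)$. ∎

### 6.2. Proofs of the main results

*Proof of Theorem 1.1.* Identify $K$ with $L$ by $\alpha$. This may replace the absolute value of $K$ by a power, which does not change any adic space. By Proposition 6.1.1, $h$ is now given by an $L$-analytic map on a polydisc around $a$.

Apply Lemma 4.2.1 with $K_0=L_0$, chosen so that this polydisc and this analytic map are defined over $L_0$. Let $\sigma\in\mathrm{Aut}(L/L_0)$. Corollary 4.2.2 gives $\theta\in\mathrm{Aut}(L/L_0)$ with $\sigma h=h\theta$. On the polydisc we also have $\sigma h=h\sigma$. So $\theta$ and $\sigma$ agree on a disc in $L$, and therefore $\theta=\sigma$.

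Thus $h$ commutes with $\mathrm{Aut}(L/L_0)$ on all of $X^{\mathrm{ad}}$. By Theorem 1.4, it is induced by an isomorphism over $L$.

If $X$ is proper, then $Y^{\mathrm{ad}}$ is quasi-compact, so $Y$ is proper. The isomorphism is then algebraic by rigid GAGA.

For uniqueness, consider a semilinear automorphism of $Y^{\mathrm{ad}}$ that fixes every point, and let $\tau$ be its action on $L$. The pullback of a local coordinate $y_1$ is analytic and equals $\tau\circ y_1$ at classical points. So $\tau$ is given on a disc by an additive power series. In characteristic zero this series is linear. Since $\tau$ is also multiplicative, it is the identity. An $L$-automorphism of a reduced rigid space that fixes all classical points is the identity. ∎

*Proof of Corollary 1.2.* (1) By [FP23, Theorem 1.1], the inverse limit is $|X^{\mathrm{ad}}|$.

(2) By §2.1, inclusions between quasi-compact open sets can be tested on classical points. The bijection therefore induces an isomorphism between the lattices of quasi-compact open sets. By Stone duality it extends to a homeomorphism $|X^{\mathrm{ad}}|\to|Y^{\mathrm{ad}}|$, and Theorem 1.1 applies.

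(3) A continuous automorphism of $L$ fixes $\mathbb Q_p$ and preserves $\mathbb C_p$. So a homeomorphism gives an isomorphism over $L$ between $Y_0$ and a Galois conjugate of $X_0$. Such an isomorphism then exists over $\mathbb C_p$, by spreading out and the Nullstellensatz. Conversely, every Galois automorphism extends to $L$ by Lemma 2.3.1, and so induces a homeomorphism. ∎
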